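\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\rist}{\mathrm{rist}}
\newcommand{\Rist}{\mathrm{Rist}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Aut}{\mathrm{Aut}~}
\newcommand{\IMG}{\mathrm{IMG}}

\title[Branch groups and property (LR)]{A short proof that finitely generated branch groups do not have property (LR)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, directly from the definitions, of the theorem of Fari\~na-Asategui and Merladet Urig\"uen that no finitely generated branch group has the local retraction property (LR). The proof uses none of the structure theory of normal subgroups of branch groups. It also shows that a finitely generated weakly branch group with (LR) has a locally finite rigid level stabilizer, and so cannot be torsion-free. As an application, we recover the classification of the post-critically finite quadratic polynomials whose iterated monodromy group has (LR).
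\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a subgroup of a group $G$. One calls $H$ a \textit{virtual retract} of $G$ if some finite-index subgroup $K$ of $G$ contains $H$ and admits a \textit{retraction} onto it, that is, a homomorphism $K\to H$ fixing $H$ pointwise. If this holds for all finitely generated $H$, then $G$ has \textit{property (LR)}, in the terminology of Long and Reid \cite{LR}. Free groups \cite{Hall} and limit groups \cite{Wilton} are examples, and the property is a standard route to subgroup separability; see \cite{Min} for a systematic account.

Some branch groups, such as the first Grigorchuk group \cite{GW}, are subgroup separable. Fari\~na-Asategui and Merladet Urig\"uen showed that this route is nevertheless closed to all the finitely generated ones. The purpose of this note is to give a simpler proof of their result:

\begin{Theorem}[{\cite[Theorem 1]{FM}}]
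\label{thm: branch}
No finitely generated branch group has $\mathrm{(LR)}$.
\end{Theorem}

The proof in \cite{FM}, which is the only earlier one we know of, treats three cases. If $G$ is not just-infinite, it uses that all normal subgroups of $G$ are finitely generated (see \cite{FGLN} and \cite[Proposition 3.5]{FM}). If $G$ is just-infinite but not torsion, it uses a result of \cite{MM} on virtually abelian quotients. If $G$ is torsion, it adapts an example of Minasyan \cite[Example 3.6 and Proposition 3.7]{Min}. Along the way, it relies on Grigorchuk's lemma that non-trivial normal subgroups contain derived subgroups of rigid stabilizers.

Of these ingredients we keep only Minasyan's example, and our proof has two steps. In Lemma~\ref{lem: finite order} we show that an element of prime order, together with (LR), forces some rigid stabilizer to be virtually abelian. The subgroup involved is the one in \cite{Min} and \cite[Lemma 3.2]{FM}, but a two-line computation with the retraction replaces the analysis of its kernel. In Lemma~\ref{lem: infinite order} we show that an element of prime order has to exist. This is the main change: instead of proving that all normal subgroups are finitely generated, we use (LR) to map a finite-index subgroup onto $\mathbb{Z}$, and we write down generators for that one kernel.

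Neither step needs the rigid level stabilizers to have finite index. We therefore obtain the following stronger statement, which appears to be new:

\begin{Theorem}
\label{thm: weakly branch}
Let $G$ be a finitely generated weakly branch group with $\mathrm{(LR)}$. Then $\Rist_G(n)$ is locally finite for some $n\ge 1$. In particular, no finitely generated torsion-free weakly branch group has $\mathrm{(LR)}$.
\end{Theorem}

The second theorem of \cite{FM} concerns iterated monodromy groups. Its original proof requires a further finite generation result \cite[Lemma 4.2]{FM}, based on critically exceptional sets. With Theorem~\ref{thm: weakly branch} available, it follows at once from the description of these groups by Bartholdi and Nekrashevych \cite{BN}:

\begin{Theorem}[{\cite[Theorem 2]{FM}}]
\label{thm: quadratic}
For a post-critically finite quadratic polynomial $f\in\mathbb{C}[z]$, the following conditions are equivalent:
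\begin{enumerate}[\normalfont(i)]
\item the iterated monodromy group $\IMG(f)$ has $\mathrm{(LR)}$;
\item the group $\IMG(f)$ is virtually abelian;
\item $f$ is affinely conjugate to $z^2$ or to $2z^2-1$.
\end{enumerate}
\end{Theorem}

The proofs of Theorems~\ref{thm: branch} and~\ref{thm: weakly branch} do not depend on any of the cited results.

\subsection*{\textit{\textmd{Notation}}}
All actions are right actions. We put $x^g:=g^{-1}xg$ and $[x,y]:=x^{-1}x^y$. The derived subgroup of $G$ is $G'$, and $K\le_f G$ means that $K$ is a subgroup of finite index.

\section{Rigid stabilizers}

This section fixes the terminology and records the one fact about weakly branch groups that we need.

\subsection{Branch and weakly branch groups}

Throughout, $T$ is a spherically homogeneous rooted tree in which every vertex has finitely many children, and at least two. The subtree consisting of a vertex $v$ and its descendants is denoted by $T_v$.

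Let $G\le \Aut T$. The elements of $G$ fixing every vertex of level $n$ form the finite-index subgroup $\St_G(n)$. The elements fixing every vertex outside $T_v$ form the \textit{rigid vertex stabilizer} $\rist_G(v)$; if $v$ is the root, this is $G$ itself. For $g\in G$ and $K\le G$ we have
$$\rist_G(v)^g=\rist_G(v^g)\quad\text{and}\quad \rist_K(v)=K\cap\rist_G(v).$$
As $v$ runs over level $n$, the subgroups $\rist_G(v)$ have disjoint supports. Hence they generate their direct product, the \textit{rigid level stabilizer} $\Rist_G(n)$.

Suppose that $G$ is transitive on each level, so that in particular $G$ is infinite. Following \cite{Gri}, we call $G$ \textit{branch} if $\Rist_G(n)\le_f G$ for all $n\ge 1$, and \textit{weakly branch} if $\Rist_G(n)$ is infinite for all $n\ge 1$. The first condition implies the second.

\subsection{Centers}

The following observation is standard:

\begin{lemma}
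\label{lem: center}
Let $G\le \Aut T$ be weakly branch and let $K\le_f G$. For every vertex $v$, the group $\rist_K(v)$ is infinite and has trivial center. In particular, $K$ has trivial center.
\end{lemma}
\begin{proof}
The finitely many factors of the infinite group $\Rist_G(n)$ are conjugate. Hence every $\rist_G(v)$ is infinite, and so is its finite-index subgroup $\rist_K(v)$. An element $1\ne z\in\rist_K(v)$ moves some $w\in T_v$. Choose $1\ne y\in\rist_K(w)\le\rist_K(v)$. Then $y^z$ lies in $\rist_K(w^z)$, which meets $\rist_K(w)$ trivially, so $y^z\ne y$.
\end{proof}

\section{Obstructions to (LR)}

We look first at elements of prime order and then at elements of infinite order, and we combine the two to prove Theorems~\ref{thm: branch} and~\ref{thm: weakly branch}. Note that if $H$ is a virtual retract of $G$ and $H\le G_0\le_f G$, then by restriction we may take the domain of the retraction to lie in $G_0$.

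\subsection{Elements of prime order}

The subgroup $H$ in the next proof was introduced in \cite[Example 3.6]{Min} for $p=2$, and used for all primes in \cite[Lemma 3.2]{FM}.

\begin{lemma}
\label{lem: finite order}
Let $G\le\Aut T$ have $\mathrm{(LR)}$, let $g\in G$ have prime order $p$, and let $v$ be a vertex moved by $g$. For every finitely generated $R\le\rist_G(v)$, there is $K\le_f G$ such that $K\cap R$ is abelian.
\end{lemma}
\begin{proof}
The vertices $v,v^g,\dotsc,v^{g^{p-1}}$ are distinct, so
$$\delta(x):=x\,x^g\dotsm x^{g^{p-1}}$$
defines an injective homomorphism $\delta\colon R\to G$. Conjugation by $g$ permutes the commuting factors of $\delta(x)$. Thus $g$ is central in the finitely generated group $H:=\langle\delta(R),g\rangle$.

Let $\rho\colon K\to H$ be a retraction with $K\le_f G$. For all $x\in K$ we have $\rho(x^g)=\rho(x)^g=\rho(x)$. Hence, for $x,y\in K\cap R$,
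$$\delta(x)=\rho(\delta(x))=\rho(x)^p\qquad\text{and}\qquad [\rho(x),\rho(y)]=\rho([x,y^g])=\rho(1)=1.$$
So $\delta(x)$ commutes with $\delta(y)$. As $\delta$ is injective, $x$ commutes with $y$.
\end{proof}

\subsection{A finitely generated kernel}

It is classical that the map $F_2\times F_2\to\mathbb{Z}$ sending the four standard generators to $1$ has finitely generated kernel. Commutation criteria of this kind are familiar from Bieri--Neumann--Strebel theory; compare \cite{BNS,KMM,MV}. We claim no novelty for the version below, which has a direct proof:

\begin{lemma}
\label{lem: kernel}
Let $K$ be a finitely generated group and $M\trianglelefteq K$. Let $a\in M$, and let $b\in K$ centralize $M$. If $\chi\colon K\to\mathbb{Z}$ is a homomorphism with $\chi(a)=\chi(b)=1$, then $\ker\chi$ is finitely generated.
\end{lemma}
\begin{proof}
Multiplying generators of $K$ by powers of $a$, we find a finite set $S\subseteq\ker\chi$ with $K=\langle a,S\rangle$. Put
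$$H:=\langle\, ab^{-1},\ s,\ [s,a]\mid s\in S\,\rangle\le\ker\chi,$$
so that $K=\langle H,a\rangle=\langle H,b\rangle$. The subgroup $H\cap M$ is normalized by $H$ and centralized by $b$, so it is normal in $K$. It contains $[s,a]$ for every $s\in S$, so $a$ is central modulo $H\cap M$. Therefore $K=H\langle a\rangle$. Since $\chi(ha^k)=k$ for $h\in H$, we get $\ker\chi=H$.
\end{proof}

\subsection{Elements of infinite order}

As in \cite[Corollary 3.4]{FM}, we now test (LR) against a finitely generated normal subgroup of infinite index. Here the subgroup is normal only in some $K\le_f G$, and (LR) itself produces it.

\begin{lemma}
\label{lem: infinite order}
Let $G\le\Aut T$ be a finitely generated weakly branch group with $\mathrm{(LR)}$. Then $\Rist_G(1)$ is a torsion group.
\end{lemma}
\begin{proof}
Otherwise, there are a first-level vertex $u$ and an element $a\in\rist_G(u)$ of infinite order. Choose $t\in G$ moving $u$ and put $b:=a^t\in\rist_G(u^t)$. Then $\langle a,b\rangle\le\St_G(1)$ is free abelian with basis $a,b$. By (LR), it is a retract of some $K\le_f\St_G(1)$. Composing the retraction with $a^ib^j\mapsto i+j$ gives a homomorphism $\chi\colon K\to\mathbb{Z}$ with $\chi(a)=\chi(b)=1$.

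The group $K$ is finitely generated, as $K\le_f G$. Its subgroup $M:=\rist_K(u)$ is normal because $K$ fixes $u$. Moreover, $M$ contains $a$ and is centralized by $b$. Hence $H:=\ker\chi$ is finitely generated by Lemma~\ref{lem: kernel}.

By (LR) again, there are $L\le_f K$ and a retraction $L\to H$. Its kernel $N$ satisfies
$$[N,L]\le N\cap K'\le N\cap H=1.$$
Thus $N$ is central in $L$, and $N=1$ by Lemma~\ref{lem: center}. So $H=L$ has finite index in $K$, which is absurd since $K/H\cong\mathbb{Z}$.
\end{proof}

\subsection{Branch and weakly branch groups with (LR)}

It remains to put the two steps together.

\begin{proof}[Proof of Theorem~\ref{thm: branch}]
Suppose that $G$ is a finitely generated branch group with (LR). By Lemma~\ref{lem: infinite order}, the non-trivial group $\Rist_G(1)$ contains an element of prime order. Let $v$ be a vertex which it moves, say at level $n$. The group $R:=\rist_G(v)$ is finitely generated, being a direct factor of $\Rist_G(n)\le_f G$. By Lemma~\ref{lem: finite order}, the group $\rist_K(v)=K\cap R$ is abelian for some $K\le_f G$. This contradicts Lemma~\ref{lem: center}.
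\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: weakly branch}]
As above, Lemma~\ref{lem: infinite order} provides an element of prime order, which moves a vertex $v$ at some level $n\ge 1$. A finitely generated subgroup of $\rist_G(v)\le\Rist_G(1)$ is virtually abelian by Lemma~\ref{lem: finite order} and torsion by Lemma~\ref{lem: infinite order}, so it is finite. Thus $\rist_G(v)$ is locally finite. The same then holds for $\Rist_G(n)$, which is a direct product of finitely many conjugates of $\rist_G(v)$. As $\Rist_G(n)\ne1$, the group $G$ is not torsion-free.
\end{proof}

\begin{remark}
The first retraction in the proof of Lemma~\ref{lem: infinite order} cannot give a contradiction by itself. Indeed, Fari\~na-Asategui, Merladet Urig\"uen and Ng \cite[Theorem 4 and Corollary 5]{FMN} have found finitely generated torsion-free branch groups in which all finitely generated abelian subgroups are virtual retracts. We do not know whether a finitely generated weakly branch group with a locally finite rigid level stabilizer can have (LR).
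\end{remark}

\section{Quadratic polynomials}

We finish with the application to complex dynamics. A quadratic polynomial $f\in\mathbb{C}[z]$ is \textit{post-critically finite} if the forward orbit $P$ of its finite critical value is a finite set. The fundamental group of $\mathbb{C}\setminus P$ then acts by monodromy on the binary tree of iterated preimages of a base point. The image of this action is the finitely generated group $\IMG(f)$. We use the following facts, due to Bartholdi and Nekrashevych; see also \cite[Proposition 4.1]{FM}.

\begin{proposition}[{\cite{BN}, in particular Theorems 3.12 and 4.10 and Proposition 3.13}]
\label{prop: BN}
Let $f$ be a post-critically finite quadratic polynomial. If $f$ is affinely conjugate to $z^2$ or to $2z^2-1$, then $\IMG(f)$ is infinite cyclic or infinite dihedral, respectively. In all other cases:
\begin{enumerate}[\normalfont(i)]
\item if the finite critical point of $f$ is periodic, then $\IMG(f)$ is torsion-free and weakly branch;
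\item if it is not periodic, then $\IMG(f)$ is branch.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm: quadratic}]
Proposition~\ref{prop: BN} shows that (iii) implies (ii). Every finitely generated virtually abelian group has (LR) by \cite[Corollary 4.3]{Min}, so (ii) implies (i). If (iii) fails, then by Proposition~\ref{prop: BN} the group $\IMG(f)$ is either branch, or torsion-free and weakly branch. Hence (i) fails, by Theorem~\ref{thm: branch} or Theorem~\ref{thm: weakly branch} respectively.
\end{proof}

\end{document}
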